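\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{SliceLemma}{(Lem.~\ref{lem:slice}) Slicing Lemma}
\newtheorem*{HullTheorem}{(Thm.~\ref{thm:hull}) Integer Hull Theorem}
\newtheorem*{ShenCorollary}{(Cor.~\ref{cor:general}) Shen's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\newcommand{\QIQ}{\ensuremath{\mathrm{QIQ}}}

\title{Integer hulls of linear polyhedra by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice points of a polytope span a second polytope, its \emph{integer hull}. Calegari and
Walker proved that if the vertices of a polytope are rational functions of $n$ of size $O(n)$,
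then the vertices of its integer hull are eventually quasipolynomial in $n$. We give a short,
self-contained proof, based on the fact that each facet of such a polytope stays within bounded
distance of a hyperplane of fixed rational direction. One more paragraph removes the $O(n)$
assumption, recovering a theorem of Shen.
\end{abstract}

\maketitle

\section{Introduction}

A linear function on the lattice points of a polytope attains its maximum at a vertex of their
convex hull, which is called the {\em integer hull} of the polytope. So to solve a family of
integer programs depending on a parameter $n$, one would like to know how these vertices move.
Calegari and Walker \cite[Thm.~3.5]{CW} answered this for polytopes whose vertices are rational
functions of $n$ of size $O(n)$: on each residue class of a suitable modulus, the vertices of the
integer hull are eventually given by polynomials. They applied this to stable commutator length
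in surgery families. The difficulty is that the facets turn as $n$ varies; see \cite{Woods} for
a survey of such problems.

The proof in \cite{CW} triangulates the polytope and puts the linear part of each simplex in
Hermite normal form. Thin simplices are sliced by boundedly many parallel hyperplanes, as in
Lenstra's algorithm \cite{Lenstra}. In any other simplex one finds a lattice point near each
corner, and cuts the shell outside the hull of these points into thin simplices. The induction
is based on a division algorithm for quasipolynomials.

A second proof, which needs no $O(n)$ assumption, is due to Shen \cite[\S~5]{Shen}. Following
Chen, Li and Sam \cite{CLS}, he writes the unknowns in base $n$ and separates cases according to
the carries, so as to reach polytopes whose facets have constant normals. He treats integer
programs with constant normals by induction on dimension, using the fact that an optimal point
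lies close to a bounding hyperplane \cite[\S~4]{Shen}. Bogart, Goodrick and Woods \cite{BGW}
build on these results to treat all of one-parameter Presburger arithmetic, and Mathewson
\cite{Mathewson} gives a direct proof of a planar special case of the theorem.

Shen's induction is the closest ancestor of our argument. What we add is the observation that in
size $O(n)$ {\em the normals need not be made constant first}. After scaling, a normal differs
from its limit by $O(1/n)$, and across a polytope of size $O(n)$ this produces an error of only
$O(1)$. So the induction can be run on the given polytope, provided one rescales the normals at
each step. There is no triangulation, normal form, quasipolynomial division or analysis of
carries, and residue classes enter only once. The proof uses no result from the papers above.

\subsection{Statement of results}

In \S~\ref{sec:rational} we define a {\em rational family} of polytopes to be one cut out by
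inequalities whose coefficients are rational functions of $n$, and recall why a family with
rational functions as vertices is of this kind.

\medskip

In \S~\ref{sec:hulls} we prove the following lemma, which contains the substance of the argument.

\begin{SliceLemma}
Let $P_n\subset\R^d$ be a rational family of size $O(n)$. There are finitely many maps
$p(n)=\xi n+\eta$, with $\xi,\eta\in\Q^d$, such that for $n\gg0$ every vertex of the integer hull
of $P_n$ is one of the points $p(n)$.
\end{SliceLemma}

Discarding the superfluous maps gives the theorem of Calegari and Walker. In their terminology,
a family of integer hulls is $\QIQ$ if, for some $\pi$, its vertices along each progression
$n=\pi m+i$ are eventually given by a fixed list of vectors in $\Z[m]^d$.

\begin{HullTheorem}
Suppose $v_1,\dots,v_k\in\Q(n)^d$ have size $O(n)$, and let $P_n$ be the convex hull of
$v_1(n),\dots,v_k(n)$. Then the integer hulls of the $P_n$ form a $\QIQ$ family.
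\end{HullTheorem}

Finally, in \S~\ref{sec:general} we note that every rational family is a projection of one of
size $O(n)$, in a way that is onto on lattice points.

\begin{ShenCorollary}
The integer hulls of any rational family are $\QIQ$. In particular, the Integer Hull Theorem
holds for arbitrary $v_1,\dots,v_k\in\Q(n)^d$.
\end{ShenCorollary}

\section{Rational families}\label{sec:rational}

Throughout, $n$ is a large positive integer and a {\em rational function} is an element of
$\Q(n)$. (Rational coefficients are implicit in \cite{CW}, and are necessary, as the interval
$[0,\sqrt2\,n]$ shows.) A nonzero rational function has the form $cn^e(1+O(1/n))$ with
$0\ne c\in\Q$ and $e\in\Z$. We use three immediate consequences.
\begin{enumerate}
\item[(R1)] The sign of a rational function is constant for $n\gg0$.
\item[(R2)] A nonzero vector in $\Q(n)^r$, multiplied by a suitable integer power of $n$, has the
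form $\alpha+O(1/n)$ with $0\neq\alpha\in\Q^r$.
\item[(R3)] If $b\in\Q(n)$, then either $|b(n)|/n\to\infty$, or $b(n)=\beta n+O(1)$ with
$\beta\in\Q$.
\end{enumerate}

\begin{definition}
A {\em rational family} is a sequence of bounded sets $P_n\subset\R^d$ which, for $n\gg0$, are
cut out by a fixed finite list of inequalities $a(n)\cdot x\le b(n)$ with $a\in\Q(n)^d$ and
$b\in\Q(n)$. It has {\em size $O(n)$} if $P_n\subset[-Cn,Cn]^d$ for some constant $C$.
\end{definition}

The polytopes $P_n$ may have any dimension, and may be empty. By (R1), for any $p\in\Q(n)^d$ the
statement $p(n)\in P_n$ is either true for all $n\gg0$ or false for all $n\gg0$.

The next lemma is standard (cf.\ \cite[\S~2]{CLS}); the proof is Fourier--Motzkin elimination.

\begin{lemma}\label{lem:FM}
If $v_1,\dots,v_k\in\Q(n)^d$, the convex hulls of $v_1(n),\dots,v_k(n)$ form a rational family.
\end{lemma}
\begin{proof}
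A point $x$ is in the convex hull if and only if there are $\lambda_j\ge0$ with $\sum\lambda_j=1$
and $\sum\lambda_jv_j(n)=x$. Regard this as a system of weak linear inequalities in $(x,\lambda)$
with coefficients in $\Q(n)$. By (R1), for $n\gg0$ each inequality involving $\lambda_k$ can be
solved in a fixed way as $g\le\lambda_k$ or as $\lambda_k\le h$, where $g$ and $h$ are affine in
the other variables with coefficients in $\Q(n)$. Some $\lambda_k$ satisfies all of these exactly
when $g\le h$ for every such pair. This eliminates $\lambda_k$. Now do the same for
$\lambda_{k-1},\dots,\lambda_1$.
\end{proof}

\section{Integer Hulls}\label{sec:hulls}

\begin{definition}[{\cite{CW}}]
A family of integer hulls $S_n\subset\R^d$ is $\QIQ$ if there is an integer $\pi\ge1$ with the
following property. For each integer $i$ there is a finite, possibly empty, list of vectors in
$\Z[m]^d$ whose values, for $m\gg0$, are precisely the vertices of $S_{\pi m+i}$.
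\end{definition}

To verify this property it is enough to find finitely many candidates for the vertices.

\begin{lemma}\label{lem:candidates}
Let $P_n$ be a rational family and $\Phi\subset\Q[n]^d$ a finite set. Suppose that for $n\gg0$
every vertex of the integer hull of $P_n$ equals $p(n)$ for some $p\in\Phi$. Then these integer
hulls are $\QIQ$.
\end{lemma}
\begin{proof}
Let $\pi$ be a common denominator of all the coefficients in $\Phi$, and restrict to $n=\pi m+i$.
For $p\in\Phi$ we have $p(\pi m+i)-p(i)\in\Z[m]^d$, so $p(\pi m+i)$ either belongs to $\Z[m]^d$
or is never a lattice point. Discard the $p$ of the second kind, and those with $p(n)\notin P_n$
for $n\gg0$. For $n\gg0$ the remaining $p(n)$ are distinct lattice points of $P_n$ which include
every vertex of the integer hull, so their convex hull is the integer hull. One of them is a
vertex exactly when it is outside the convex hull of the others. By Lemma~\ref{lem:FM} and (R1),
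whether this happens is eventually independent of $n$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $P_n\subset\R^d$ be a rational family of size $O(n)$. There are finitely many maps
$p(n)=\xi n+\eta$, with $\xi,\eta\in\Q^d$, such that for $n\gg0$ every vertex of the integer hull
of $P_n$ is one of the points $p(n)$.
\end{lemma}

Here is the idea. A vertex of the integer hull is not the midpoint of two other lattice points of
$P_n$ (a classical test; see e.g.\ \cite{HL}), so it is within $O(1)$ of a facet. That facet is
within $O(1)$ of a hyperplane of fixed rational direction, so the lattice points near it lie on
boundedly many parallel hyperplanes. We repeat the argument inside each of these.

\begin{proof}
By an {\em $r$-flat} we mean a family $F_n=\xi n+\eta+L$, where $\xi,\eta\in\Q^d$ and the
$r$-dimensional subspace $L\subset\Q^d$ do not depend on $n$. The vertices of the integer hull
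lie in the $d$-flat $\Q^d$, and we want to cover them by finitely many $0$-flats. So it suffices
to fix an $r$-flat $F_n$ with $r\ge1$, and find finitely many $(r-1)$-flats which, for $n\gg0$,
cover the vertices lying in $F_n$. All implied constants depend only on the family and the flat.

Choose a basis $u_1,\dots,u_r$ of $L$ consisting of integer vectors, and define coordinates
$y\in\Q^r$ on $F_n$ by
\[
x=\xi n+\eta+y_1u_1+\dots+y_ru_r .
\]
Then $y$ is a fixed affine function of $(n,x)$ with rational coefficients. Hence at the lattice
points of $P_n\cap F_n$, the vector $y$ has size $O(n)$ and bounded denominators. Restrict the
defining inequalities of $P_n$ to $F_n$ and write each as $a(n)\cdot y\le b(n)$. By (R2), we may
multiply each one with $a\ne0$ by a power of $n$ so that
\begin{equation}\label{eq:normal}
a(n)=\alpha+O(1/n),\qquad 0\ne\alpha\in\Q^r .
\end{equation}

Let $x\in F_n$ be a vertex of the integer hull. The lattice points $x\pm u_1\in F_n$ cannot both
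be in $P_n$, so one of them violates an inequality that $x$ satisfies. For this inequality
$a\neq0$, and
\[
0\le b(n)-a(n)\cdot y<|a_1(n)|=O(1),
\]
where $a_1$ is the first entry of $a$. Since $y=O(n)$, equation \eqref{eq:normal} now gives
\[
\alpha\cdot y=a(n)\cdot y+O(1)=b(n)+O(1).
\]
The left side is $O(n)$. So for $n\gg0$ our inequality is not one of the finitely many with
$|b(n)|/n\to\infty$, and (R3) gives $b(n)=\beta n+O(1)$ with $\beta\in\Q$. Thus the rational
number $\alpha\cdot y-\beta n$ is bounded. Its denominator is bounded too, so it belongs to a
finite set independent of $n$ and $x$. Therefore $y$ satisfies one of finitely many equations
\[
\alpha\cdot y=\beta n+\gamma
\]
with constant rational $\alpha\neq0$, $\beta$ and $\gamma$. Each of these defines an $(r-1)$-flat.
\end{proof}

\begin{theorem}[Calegari--Walker]\label{thm:hull}
Suppose $v_1,\dots,v_k\in\Q(n)^d$ have size $O(n)$, and let $P_n$ be the convex hull of
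$v_1(n),\dots,v_k(n)$. Then the integer hulls of the $P_n$ form a $\QIQ$ family.
\end{theorem}
\begin{proof}
The family $P_n$ has size $O(n)$, and is rational by Lemma~\ref{lem:FM}. Apply
Lemma~\ref{lem:candidates} to the maps provided by Lemma~\ref{lem:slice}.
\end{proof}

\begin{example}
This example shows why the inequalities are rescaled on each flat. The triangle with vertices
$(0,0)$, $(n,-n)$ and $(n,\frac32)$ is cut out by
\[
x_1\le n,\qquad -x_1-x_2\le0,\qquad -\tfrac{3}{2n}x_1+x_2\le0 .
\]
The third normal tends to $(0,1)$. Taking $u_1=(0,1)$, the first step of the induction puts
every vertex of the integer hull on one of the lines $x_1+x_2=0$, $x_2=0$ and $x_2=1$. The first
two lines contribute the candidates $(0,0)$, $(n,-n)$ and $(n,0)$.

On the line $x_2=1$ the third inequality reads $-\frac3{2n}x_1\le-1$, and its normal tends to
zero. We multiply by $n$ to get $-\frac32x_1\le-n$. The second step then gives the candidates
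$(n,1)$ and $(\frac{2n+c}3,1)$ for $c=0,1,2$. Lemma~\ref{lem:candidates} selects $c$ according to
$n$ mod $3$ and rejects $(n,0)$, leaving
\[
(0,0),\quad(n,-n),\quad(n,1),\quad(\lceil 2n/3\rceil,1).
\]
The last of these vertices is far from every corner of the triangle.
\end{example}

\subsection{Removing the $O(n)$ assumption}\label{sec:general}

Calegari and Walker asked whether the bound on the size is needed, and Shen \cite{Shen} proved
that it is not. Like him, we use the base $n$ expansion of \cite{CLS}. Since
Lemma~\ref{lem:slice} allows the normals to vary, we need not keep track of carries.

\begin{corollary}[Shen]\label{cor:general}
The integer hulls of any rational family are $\QIQ$. In particular, Theorem~\ref{thm:hull} holds
for arbitrary $v_1,\dots,v_k\in\Q(n)^d$.
\end{corollary}
\begin{proof}
Let $P_n\subset\R^d$ be a rational family. By Cramer's rule its vertices are among the values of
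finitely many vectors in $\Q(n)^d$, so there is an integer $e\ge1$ with $P_n\subset(-n^e,n^e)^d$
for $n\gg0$. Define a linear map $\phi_n:(\R^d)^e\to\R^d$ and a rational family $\widetilde P_n$
of size $O(n)$ by
\[
\phi_n(z_0,\dots,z_{e-1})=\sum_{j=0}^{e-1}n^jz_j,\qquad
\widetilde P_n=\phi_n^{-1}(P_n)\cap[-n,n]^{de}.
\]
Up to sign, each coordinate of a lattice point of $P_n$ has an expansion in base $n$ with $e$
digits. So $\phi_n$ maps the lattice points of $\widetilde P_n$ onto those of $P_n$, and hence
maps one integer hull onto the other. Every vertex of the image of a polytope under a linear map
is the image of a vertex. Thus if $p$ runs over the maps that Lemma~\ref{lem:slice} provides for
$\widetilde P_n$, the vectors $\phi_n(p(n))\in\Q[n]^d$ satisfy the hypothesis of
Lemma~\ref{lem:candidates} for $P_n$. The second assertion follows by Lemma~\ref{lem:FM}.
\end{proof}

\begin{thebibliography}{9}

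\bibitem{BGW}
T.~Bogart, J.~Goodrick and K.~Woods,
\emph{Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior},
Discrete Anal. 2017, Paper No.~4; arXiv:1608.08520.

\bibitem{CW}
D.~Calegari and A.~Walker,
\emph{Integer hulls of linear polyhedra and scl in families},
Trans. Amer. Math. Soc. \textbf{365} (2013), 5085--5102; arXiv:1011.1455.

\bibitem{CLS}
S.~Chen, N.~Li and S.~V Sam,
\emph{Generalized Ehrhart polynomials},
Trans. Amer. Math. Soc. \textbf{364} (2012), 551--569; arXiv:1002.3658.

\bibitem{HL}
A.~C. Hayes and D.~G. Larman,
\emph{The vertices of the knapsack polytope},
Discrete Appl. Math. \textbf{6} (1983), 135--138.

\bibitem{Lenstra}
H.~W. Lenstra, Jr.,
\emph{Integer programming with a fixed number of variables},
Math. Oper. Res. \textbf{8} (1983), 538--548.

\bibitem{Mathewson}
K.~E. Mathewson,
\emph{Magic gems: convex hulls of lifted magic squares},
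arXiv:2512.09170.

\bibitem{Shen}
B.~Shen,
\emph{Parametrizing an integer linear program by an integer},
SIAM J. Discrete Math. \textbf{32} (2018), 173--191. Section numbers refer to arXiv:1510.01343.

\bibitem{Woods}
K.~Woods,
\emph{The unreasonable ubiquitousness of quasi-polynomials},
Electron. J. Combin. \textbf{21} (2014), Paper 1.44; arXiv:1308.4694.

\end{thebibliography}

\end{document}
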